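# Classification of Discrete Flavor Gaugings of the 5d $\mathcal N=1$ $E_n$ SCFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite groups of flavor automorphisms of the 5d $E_n$ SCFTs, $3\le n\le 8$, can be gauged, at every rank. An automorphism of $\mathfrak e_n$ comes from an internal symmetry if and only if it is inner. We compute the 't Hooft anomaly of the flavor group on all spin six-manifolds, including its gravitational and R-symmetry terms. At rank one, a finite subgroup is anomaly-free exactly when one class in its Schur multiplier vanishes, and it is then anomaly-free at every rank. This settles the higher-rank conjecture of Arias-Tamargo, De Marco, Lawrie, Meynet and Mininno. The conjecture holds for the ten inner classes of affine Dynkin diagram symmetry groups. For the other fifteen, including $E_6/\mathbb Z_2$, the proposed gauging does not exist at any rank. Their flavor algebras all occur in anomaly-free gaugings of the $E_8$ theories, and $E_7/S_3$ is a rank-one SCFT with flavor algebra $\mathfrak f_4$.

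## 1 Introduction

Gauging a finite symmetry produces a new superconformal field theory (SCFT) from a known one, so any classification of SCFTs has to account for it. In five dimensions the basic examples are the $E_n$ theories [2–4], at rank one and at higher rank $N$. Before a finite group of automorphisms of their flavor algebra can be gauged, one must know whether it is a symmetry of the whole theory and whether it is anomalous.

Arias-Tamargo, De Marco, Lawrie, Meynet and Mininno [1] studied this problem for groups $H$ of magnetic quiver automorphisms, chiefly those of the affine $\mathfrak e_n$ diagram. They computed the Higgs branch quotients by wreathing and proposed a rank-one SCFT $E_n/H$ with flavor algebra $\mathfrak e_n^H$. They also conjectured a rank-$N$ version with flavor algebra $\mathfrak e_n^H\oplus\mathfrak{su}(2)$. Their evidence that $H$ is a symmetry comes from toric polygons, where a suitable polygon is available. Their anomaly analysis uses the vanishing of $\Omega_6^{\rm Spin}(BH)$ in small cases and a lifting test for one mixed anomaly. That test is also implemented in [5].

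In this paper we answer both questions for every finite group of automorphisms of $\mathfrak e_n$ and every rank. We work on the Coulomb branch, where the flavor symmetry is unbroken and the low-energy theory is free.

Several ingredients are known. The $E_n$-invariant Coulomb parameter and prepotential appear in [6–8], and the Coulomb branch structure group in [9]. Reading anomalies from Chern–Simons terms with fractional flux is a standard method [10], which has been applied to 5d one-form symmetries in [11–14]. The closest earlier result is that of Sacchi, Sela and Zafrir [15], who found a mixed flavor–$SU(2)_R$ anomaly in the rank-one $E_3$ and $E_6$ theories. We recover it as one term of the full anomaly.

### Summary of Results

Let $F$ be the group of inner automorphisms of $\mathfrak e_n$, with $3\le n\le 8$.

**Result 1.** At every rank, an automorphism of $\mathfrak e_n$ is induced by an internal symmetry if and only if it lies in $F$.

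**Result 2.** The anomaly of $F$ at rank $N$ is given on every closed spin six-manifold by equation (2.9) and Table 1. Its rank-one flavor–gravity part $\mathcal A$ has order $16,27,2,1$ for $n=5,6,7,8$.

**Result 3.** Let $H\subset F$ be finite, and let $\omega_H\in H^2(H,U(1))$ be the class of its projective action on the charge-one particles of the Coulomb branch. Put $d_N=N$ for odd $N$ and $d_N=N/2$ for even $N$. Then $H$ is anomaly-free at rank $N$ if and only if
$$d_N\,\omega_H=0\qquad\text{and}\qquad N\mathcal A|_H=0 .\tag{1.1}$$
The condition $\omega_H=0$ is sufficient at every rank. It is necessary when $\gcd(d_N,9-n)=1$, in particular at rank one.

**Result 4.** The conjecture of [1] holds exactly for those $H$ that act by inner automorphisms. However, for every finite $H\subset\operatorname{Aut}(\mathfrak e_n)$ there is a finite $H'\subset E_8$, anomaly-free at every rank, with $\mathfrak e_8^{H'}\cong\mathfrak e_n^H$.

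### Structure of the Paper

Section 2 derives the Coulomb branch couplings and Results 1–3. Section 3 applies them at rank one and constructs $H'$. Section 4 treats higher rank, and Section 5 lists open questions. Appendix A proves a bordism lemma.

### Conventions and Notation

1. We set $k=9-n$. The simply connected compact group with algebra $\mathfrak e_n$ is $G$, its center is $\mathbb Z_k$, and $F=G/\mathbb Z_k$. The weight and root lattices are $P$ and $Q$, and roots have norm $2$.
2. The rank-$N$ theory is $E_n^{(N)}$. For $N\ge2$ it has an additional flavor symmetry $SU(2)_L$.
3. An *internal symmetry* is an invertible unitary symmetry that commutes with the superconformal algebra. In particular, it preserves the orientation of spacetime.
4. Anomalies take values in $\mathbb R/\mathbb Z$, and we omit the part that involves only $SU(2)_R\times SU(2)_L$. A group is *anomaly-free* if it has no pure or gravitational anomaly and no mixed anomaly with either $SU(2)$.

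Our derivations use three standard physical inputs.

- $E_n^{(N)}$ has a mass deformation to $Sp(N)$ gauge theory with one antisymmetric and $n-1$ fundamental hypermultiplets, and instanton currents enhance the flavor algebra to $\mathfrak e_n$. The Coulomb branch of the SCFT is the Weyl chamber. Its interior is reached from the gauge theory without any particle becoming massless [2, 4, 16].
- The anomaly is a character of six-dimensional spin bordism [17], and it is matched in every vacuum.
- Gauging a finite group in five dimensions keeps the invariant local operators and adds no others.

## 2 Discrete Gauging on the Coulomb Branch

### 2.1 Recap: Chern–Simons Terms and Charges

Let $a_1>\dots>a_N>0$ be the Coulomb parameters of the gauge theory, $m_1,\dots,m_{n-1}$ the quark masses, and $m_0$ the inverse coupling. We use the same letters for the corresponding field strengths divided by $2\pi$, and we describe the Chern–Simons terms by a six-form $I$.

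A massive Dirac fermion in a bundle $V$ contributes $\pm\frac12[\operatorname{ch}(V)\hat A]_6$, with opposite signs for gauginos and hyperinos [18]. Write $\delta(w)=w^3/6-wp_1/24$. For $a_N\gg|m_b|$ the one-loop contributions are as follows.

- Each positive root $w=2a_i$ or $w=a_i\pm a_j$ $(i<j)$ has an $SU(2)_R$ doublet of gauginos, giving $\delta(w)-\frac12w\,c_2(R)$.
- Each positive weight $w=a_i\pm a_j$ of the antisymmetric has an $SU(2)_L$ doublet of hyperinos, giving $-\delta(w)+\frac12w\,c_2(L)$.
- For each $i$ and $b$, the quarks give $-\frac12[\delta(a_i+m_b)+\delta(a_i-m_b)]=-\delta(a_i)-\frac12a_im_b^2$.

Adding the classical term $\frac12m_0\sum_i a_i^2$, we obtain
$$I=\sum_{i=1}^N\Big[\frac k6a_i^3+\frac{m_0}2a_i^2-\frac{a_i}2\sum_bm_b^2+\frac{6-k}{24}a_ip_1-(N+1-i)a_ic_2(R)+(N-i)a_ic_2(L)\Big].\tag{2.1}$$
These levels are quantized, so they persist when the masses are sent to zero.

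At zero mass the vacuum preserves $\mathfrak e_n$, which has no invariant linear form. In terms of $\mathfrak e_n$-invariant gauge fields $f_i$, there can therefore be no term $f_i^2m$. This forces $f_i=a_i+m_0/k$, and the terms of type $fm^2$ become
$$-\tfrac12\sum_if_i\,(m,m),\qquad (m,m)=\sum_bm_b^2+m_0^2/k .\tag{2.2}$$
The form $(m,m)$ must be $\mathfrak e_n$-invariant. It gives norm $2$ to the perturbative roots $m_b\pm m_{b'}$, and every simple factor of $\mathfrak e_n$ contains such a root. Hence $c_2(F)=-\frac12(m,m)$ is the usual instanton class, and
$$I=\sum_{i=1}^N\Big[\frac k6f_i^3+\frac{6-k}{24}f_ip_1+f_ic_2(F)-(N+1-i)f_ic_2(R)+(N-i)f_ic_2(L)\Big].\tag{2.3}$$
The only invariant term without an $f_i$ is the cubic Casimir for $n=3,4$. It is a background counterterm and vanishes on flat bundles, so we set it to zero.

Next we find the charge lattice. The quark $a_i+m_1=f_i+\varpi$ has flavor weight
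$$\varpi=m_1-m_0/k,\qquad(\varpi,\varpi)=1+1/k .\tag{2.4}$$
If $j\varpi\in Q$, then $j(\varpi,\varpi)$ is an integer, so $k$ divides $j$. Thus $\varpi$ generates $P/Q\cong\mathbb Z_k$.

A one-instanton current carries unit instanton number, so all charges are generated by $Q$ and the perturbative charges. The latter are integer combinations of the $a_i+m_1$ and the roots $m_b\pm m_{b'}$. The lattice of gauge charges and flavor weights is therefore
$$\Gamma=\Big\{(q,\mu)\in\mathbb Z^N\times P\ :\ \mu\equiv\big(\textstyle\sum_iq_i\big)\varpi\bmod Q\Big\}.\tag{2.5}$$
The corresponding structure group is $(U(1)^N\times G)/\mathbb Z_k$, and the flavor group is $F$. At rank one this agrees with [9].

### 2.2 Flavor Symmetry Automorphisms

We now prove Result 1. Inner automorphisms are induced by the connected flavor group.

Conversely, let $g$ be an internal symmetry. It commutes with supersymmetry and $SU(2)_R$, so it maps a generic Coulomb vacuum to a generic Coulomb vacuum. In five dimensions no duality exchanges vector fields with vector fields, so $g$ acts on the $f_i$ by a matrix $B\in GL_N(\mathbb Z)$. Since $g$ preserves orientation, $B$ preserves the Chern–Simons form $k\sum_if_i^3$.

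The Hessian determinant of this form is proportional to $\prod_if_i$. By unique factorization, $B$ permutes the coordinates up to scale. Each scale factor is real and cubes to one, so **$B$ is a permutation matrix**.

It follows that $g$ preserves $\mathfrak e_n$. The only other possibility is an exchange of $\mathfrak{su}(2)\subset\mathfrak e_3$ with $\mathfrak{su}(2)_L$. Their instanton classes couple to $\sum_if_i$ and $\sum_i(N-i)f_i$, which no permutation relates.

Let $\sigma$ be the automorphism of $\mathfrak e_n$ induced by $g$. After composing with an element of $F$, we may assume that $\sigma$ preserves the Cartan subalgebra. Then $g$ maps a state of charge $(e_1,\varpi)$ to one of charge $(e_j,\sigma\varpi)$ for some $j$. By (2.5),
$$\sigma\varpi\equiv\varpi\pmod Q.\tag{2.6}$$
For $n=7,8$ every automorphism is inner. For $n=3,4,5,6$ the nontrivial outer class acts as $-1$ on $P/Q\cong\mathbb Z_k$, with $k\ge3$, and so violates (2.6). Hence $\sigma$ is inner. $\square$

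#### 2.2.1 Example: the $E_6$ Theory

At rank one, the particles of electric charge $+1$ include a $\mathbf{27}$, and none of them is in a $\overline{\mathbf{27}}$. An outer automorphism must therefore reverse the gauge field, which changes the Chern–Simons level from $3$ to $-3$.

This may seem to conflict with the reflection of the toric triangle, which [1] identifies with the outer automorphism. The curve of [1, §2.6.3] is the zero locus of
$$\mathcal P=\frac{y^2}x+\frac{x^2}y-\frac1{xy}+U-\chi(M_1)\frac yx+\frac{\chi(M_1^{-1})}x-\chi(M_2)\frac xy+\frac{\chi(M_2^{-1})}y+\chi(M_3)y+\chi(M_3^{-1})x ,$$
where the $M_j$ lie in the maximal tori of three copies of $SU(3)$ and $\chi$ is the trace. For all masses,
$$\mathcal P(y,x;M_1,M_2,M_3)=\mathcal P(x,y;M_2,M_1,M_3^{-1}).\tag{2.7}$$
So the reflection is a symmetry, and (2.7) gives its action on the masses.

This action is inner. A symmetry of the polygon acts on the second homology of the compact surface, preserving the intersection form and the canonical class. The group of such isometries is the Weyl group of $E_n$ [19].

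In [1] the reflection is instead paired with the outer map $M_j\to M_j^{-1}$. The curve is then invariant only for $M_1=M_2^{-1}$, which is where the two maps on the masses coincide. That invariance is a special case of (2.7), so it gives no evidence for an outer symmetry.

### 2.3 The 't Hooft Anomaly of the Flavor Group

**Matching.** Consider a generic Coulomb vacuum. Its massless fermions are neutral under the gauge group and under $F$, so they do not contribute to the anomaly we seek. In an $F$ background, the dynamical gauge field is a connection on a lift of the bundle to the structure group.

The massive fields have a unique gapped ground state. Integrating them out gives a phase, namely the Chern–Simons action with curvature $I$, and this phase must be well defined once it is attached to the anomaly theory. Comparing two fillings of the same five-manifold gives, up to an orientation convention,
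$$\alpha_N(M)=\int_MI\pmod 1$$
for every closed spin six-manifold $M$ whose background lifts. A discrete theta term would not alter this equation, because it is well defined without a filling.

**Lifted backgrounds.** It suffices to take all $f_i$ equal to one class $f$, that is, to lift to
$$\hat F=(U(1)\times G)/\mathbb Z_k .$$
The $k$th power of the $U(1)$ factor is a character of $\hat F$ with kernel $G$. It defines an integral class $c=kf$.

The class
$$\lambda=c_2(F)-\frac{k-1}{2k}c^2\tag{2.8}$$
is also integral. To see this, note that $BG$ is $3$-connected, so every class in $H^4(BG;\mathbb Z)$ extends over the total space of $BG\to B\hat F\to BU(1)$. Thus $c_2(F)+xc^2$ is integral for some $x$, which one bundle with $c^2\ne0$ determines mod $1$. By (2.4) and (2.5), $(f,m)=(1/k,-\varpi)$ is a cocharacter of $\hat F$. It defines a bundle over $\mathbb{CP}^\infty$ with $c=h$, the hyperplane class, and $c_2(F)=-\frac{k+1}{2k}h^2$. On this bundle $\lambda=-h^2$, which proves the claim.

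**The anomaly.** Let $\omega\in H^2(BF;\mathbb R/\mathbb Z)$ be the obstruction to lifting an $F$-bundle to $G$, pushed forward along $\mathbb Z_k\subset\mathbb R/\mathbb Z$. We fix its sign so that $\omega=c/k$ on lifted bundles. Summing (2.3) over $i$ gives
$$\boxed{\ \alpha_N=N\mathcal A-\int_M\omega\cup\Big[\frac{N(N+1)}2c_2(R)-\frac{N(N-1)}2c_2(L)\Big]\ }\tag{2.9}$$
where $\mathcal A$ is the rank-one anomaly with trivial $SU(2)_R$ bundle. On lifted bundles,
$$\mathcal A=\int_M\Big[\frac k6f^3+\frac{6-k}{24}fp_1+fc_2(F)\Big]=\int_M\Big[\frac{9k-k^2-2}{6k^2}c^3+\frac{c\lambda}k\Big]-\frac{6-k}kD(c).\tag{2.10}$$
Here $D(x)=\int_M\delta(x)$ is a Dirac index, and so is an integer for every integral class $x$.

Not every $F$-bundle lifts to $\hat F$. However, Appendix A shows that every background is spin-bordant to one that does. Both sides of (2.9) are bordism invariants, so (2.9) holds on all backgrounds, and (2.10) determines $\mathcal A$ completely.

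| $n$ | $\mathcal A \bmod 1$ (integrals over $M$ understood) |
|---|---|
| 3 | $\frac2{27}c^3+\frac16c\lambda$ |
| 4 | $\frac3{25}c^3+\frac15c\lambda-\frac15D(c)$ |
| 5 | $\frac3{16}c^3+\frac14c\lambda+\frac12D(c)$ |
| 6 | $\frac8{27}c^3+\frac13c\lambda$ |
| 7 | $\frac12c^3+\frac12c\lambda$ |
| 8 | $0$ |

*Table 1: The flavor–gravity anomaly at rank one.*

For $n=5,6,7$ there is no counterterm ambiguity, and the table shows that the order of $\mathcal A$ divides $16$, $27$ and $2$. These bounds are attained. On $\mathbb{CP}^3$ with the cocharacter above, $c^3=1$, $c\lambda=-1$ and $D(c)=0$, which gives $\mathcal A=-1/16$ for $n=5$ and $-1/27$ for $n=6$. For $n=7$, put this cocharacter on $S^2$ and one instanton of a commuting root $SU(2)$ on $S^4$. Then $\mathcal A(S^2\times S^4)=1/2$. This completes the derivation of Result 2. $\square$

**Checks.** First, the answer must not depend on the lift. Under $f\to f+u$ with $u$ integral, (2.10) changes by
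$$\int_M\Big[u\lambda+\frac{c^2u+cu^2}2+\frac k6u^3+\frac{6-k}{24}up_1\Big]=\int_M(u\lambda+u^3)+D(c+u)-D(c)+(k-7)D(u),$$
which is an integer. The $SU(2)$ terms in (2.3) also change by integers, so the same holds for independent shifts of the $f_i$.

Second, at $N=1$ the term $-\omega\cup c_2(R)$ reproduces the anomalies of [15, (1.2)–(1.3)] for $E_6/\mathbb Z_3$ and for the $PSU(3)$ factor of $E_3$, up to the choice of generator of $\mathbb Z_3$.

Third, this term has order $k$, as $S^2\times S^4$ shows, and an outer automorphism reverses its sign. A symmetry must preserve the anomaly, so we obtain a second derivation of Result 1 at rank one. For $E_6$, this derivation needs only the anomaly found in [15].

### 2.4 Restriction to Finite Subgroups

We now prove Result 3. The restriction $\omega_H$ of $\omega$ to a finite group $H\subset F$ classifies, up to sign, the central extension of $H$ by $U(1)$ induced by $\hat F\to F$.

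Suppose that $\omega_H=0$. The extension then splits, so every $H$-bundle lifts to a flat $\hat F$-bundle. On such a bundle $f=0$ in real cohomology. Every term of (2.3) contains $f$, so $\alpha_N|_H=0$ for all $N$.

For general $H$, note that
$$d_N=\gcd\big(N(N+1)/2,\ N(N-1)/2\big).$$
Hence (1.1) implies that (2.9) vanishes on all $H$-backgrounds.

Conversely, suppose that $H$ is anomaly-free. Taking trivial $SU(2)$ bundles gives $N\mathcal A|_H=0$. Next take $M=\Sigma\times S^4$, with an $H$-bundle on the oriented surface $\Sigma$ and one $SU(2)_R$ instanton on $S^4$. The $H$-bundle extends over $\Sigma\times B^5$, so $\mathcal A(M)=0$, and (2.9) gives
$$\tfrac12N(N+1)\,\omega_H(\Sigma)=0 .$$
Surfaces represent every class in $H_2(H;\mathbb Z)$, and $H^2(H,U(1))=\operatorname{Hom}(H_2(H;\mathbb Z),U(1))$. Therefore $\frac12N(N+1)\omega_H=0$. An $SU(2)_L$ instanton similarly gives $\frac12N(N-1)\omega_H=0$, so $d_N\omega_H=0$.

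Finally, $k\omega_H=0$, so $d_N\omega_H=0$ implies $\omega_H=0$ when $\gcd(d_N,k)=1$. $\square$

In particular, the following groups are anomaly-free at every rank:

- every finite subgroup of $E_8$;
- every finite subgroup of $F$ with trivial Schur multiplier, including every cyclic subgroup.

The test in [1, §2.3] asks that $H$ lift to $G$. This is sufficient but not necessary, and the $\mathbb Z_3$ subgroups described there as anomalous are in fact anomaly-free.

Anomalous subgroups do exist. The clock and shift matrices generate $\mathbb Z_5\times\mathbb Z_5\subset PSU(5)$, with $\omega_H\ne0$. On $T^2\times K3$ with these holonomies, $\int_{T^2} c$ is nonzero mod $5$ and $D(c)=2\int_{T^2}c$. Table 1 then shows that this subgroup of the $E_4$ flavor group has a gravitational anomaly.

## 3 Discrete Gauging in the Rank-one $E_n$ Theories

### 3.1 Diagram Automorphisms

An automorphism of the affine quiver acts on the Cartan subalgebra by permuting the simple roots together with the lowest root. This action lies in the Weyl group exactly for a normal subgroup isomorphic to $P/Q$ [20], which is cyclic in our cases. By Results 1 and 3, a group of diagram automorphisms can be gauged if and only if it is contained in this subgroup.

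The cases $n=1,2$ are easily included. There the only diagram automorphism is an inner $\mathbb Z_2$. Since $H^2(\mathbb Z_2,U(1)^N)=0$, it lifts to the structure group at every rank. The lifted bundles are flat, so the anomaly vanishes as in Section 2.4.

| $n$ | Anomaly-free symmetries, with $\mathfrak e_n^H$ | Not internal symmetries |
|---|---|---|
| 1 | $\mathbb Z_2$: $\mathfrak u(1)$ | none |
| 2 | $\mathbb Z_2$: $\mathfrak u(1)^2$ | none |
| 3 | $\mathbb Z_2^{(2)}$: $\mathfrak{su}(3)\oplus\mathfrak u(1)$; $\mathbb Z_3$: $\mathfrak{su}(2)\oplus\mathfrak u(1)^2$; $\mathbb Z_3\times\mathbb Z_2^{(2)}$: $\mathfrak u(1)^3$ | $\mathbb Z_2^{(1)}$, $\mathbb Z_2^{DT}$, $\mathbb Z_2^{(1)}\times\mathbb Z_2^{(2)}$, $S_3$, $S_3^{DT}$, $S_3\times\mathbb Z_2^{(2)}$ |
| 4 | $\mathbb Z_5$: $\mathfrak u(1)^4$ | $\mathbb Z_2$, $D_{10}$ |
| 5 | $\mathbb Z_2^{DT}$: $\mathfrak{so}(8)\oplus\mathfrak u(1)$; $\mathbb Z_4$: $\mathfrak{so}(4)^2\oplus\mathfrak u(1)$ | $\mathbb Z_2^{(1)}$, $\mathbb Z_2^{(3)}$, $\mathbb Z_2^{(1)}\times\mathbb Z_2^{(2)}$, $\mathbb Z_2^{DT}\times\mathbb Z_2^{(3)}$, $D_8$ |
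| 6 | $\mathbb Z_3$: $\mathfrak{so}(8)\oplus\mathfrak u(1)^2$ | $\mathbb Z_2$, $S_3$ |
| 7 | $\mathbb Z_2$: $\mathfrak e_6\oplus\mathfrak u(1)$ | none |

*Table 2: The 25 nontrivial conjugacy classes of groups of diagram automorphisms. The names and fixed-point algebras are those of [1]. The division is the same at every rank.*

The middle column includes the $\mathbb Z_2$ of $E_2$ and the $\mathbb Z_5$ of $E_4$, for which [1] found no geometric lift. The involutions proposed there for the orthosymplectic quivers are also inner, and so are anomaly-free symmetries.

The right column contains the $E_5$ groups whose anomaly was left open in [1]. The wreathed quivers for this column still describe quotients of the Higgs branch by isometries, but those isometries do not extend to internal symmetries of the SCFT.

### 3.2 General Finite Subgroups

At rank one the Higgs branch chiral ring is generated by the moment maps [21]. By Result 1, any finite internal symmetry group therefore acts on this ring through a finite subgroup $H\subset F$.

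Conversely, every finite $H\subset F$ occurs. If $H$ is anomalous, we gauge its preimage in $G$, an instance of removing an anomaly by a group extension [22]. The preimage maps to $\hat F$, so it is anomaly-free, and its central $\mathbb Z_k$ acts trivially on local operators. Consequently,
$$\{\text{Higgs branches of discrete gaugings of }E_n\}=\{\mathcal H(E_n)/H:\ H\subset F\text{ finite}\}.\tag{3.1}$$

For example, no discrete gauging of $E_6$ has flavor algebra $\mathfrak f_4$. An automorphism that fixes $\mathfrak f_4$ pointwise acts on the complementary $\mathbf{26}$ by $\pm1$, and the choice $-1$ is outer.

### 3.3 Outer Automorphisms from the $E_8$ Theory

We now construct the group $H'$ of Result 4. For $n=8$ we take $H'=H$, so let $3\le n\le7$.

The group $E_8$ contains $(SU(k)\times G)/\mathbb Z_k$. The complement of $\mathfrak{su}(k)\oplus\mathfrak e_n$ in $\mathfrak e_8$ consists of copies of the $SU(k)$ representations $\Lambda^j\mathbb C^k$ with $0<j<k$ [23].

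Let $K\subset SU(k)$ be the finite group of monomial matrices whose nonzero entries are $2k$th roots of unity. It contains the center of $SU(k)$, so it has no invariants in the complement. It acts irreducibly on $\mathbb C^k$, so it has none in $\mathfrak{su}(k)$. Hence
$$\mathfrak e_8^K=\mathfrak e_n .\tag{3.2}$$
The normalizer $\mathcal N$ of $K$ in $E_8$ is therefore a compact group with Lie algebra $\mathfrak e_n$. Its adjoint action $\pi:\mathcal N\to\operatorname{Aut}(\mathfrak e_n)$ has finite kernel, which contains $K$.

The map $\pi$ is onto. Its image contains $F$, because $G\subset\mathcal N$. Since $-1$ lies in the Weyl group of $E_8$, some $\tau\in E_8$ acts as $-1$ on the Cartan subalgebra. After multiplying by an element of the maximal torus of $SU(k)$, we may assume that $\tau$ acts on $SU(k)$ by complex conjugation. Then $\tau\in\mathcal N$. It acts as $-1$ on the weights of $\mathfrak e_n$, so it represents the nontrivial outer class whenever there is one.

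Now put $H'=\pi^{-1}(H)$. This group is finite, and (3.2) gives
$$\mathfrak e_8^{H'}=(\mathfrak e_8^K)^{H'}=\mathfrak e_n^H .$$
It is anomaly-free at every rank by Result 3. $\square$

Thus every flavor algebra proposed in [1] belongs to a rank-one SCFT. Together with (3.1), this shows that the flavor algebras of discrete gaugings of the rank-one theories with $3\le n\le8$ are exactly the centralizers in $\mathfrak e_8$ of finite subgroups of $E_8$.

### 3.4 The $S_3$ Discrete Gauging of the Rank-one $E_7$ Theory

There is a smaller realization of $\mathfrak f_4$. Under $SU(2)\times F_4\subset E_7$ we have [23]
$$\mathbf{133}=(\mathbf3,\mathbf1)+(\mathbf1,\mathbf{52})+(\mathbf3,\mathbf{26}),\qquad\mathbf{56}=(\mathbf4,\mathbf1)+(\mathbf2,\mathbf{26}).$$
Let $S_3\subset SO(3)\subset E_7/\mathbb Z_2$ be the dihedral subgroup. It has no invariant vector in the $\mathbf3$, and $H^2(S_3,U(1))=0$. So $E_7/S_3$ is an anomaly-free gauging with flavor algebra exactly $\mathfrak f_4$.

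The Higgs branch chiral ring of $E_7$ contains the $\mathbf{133}$ at order $t^2$ and the $\mathbf{7371}=\operatorname{Sym}^2\mathbf{133}-\Lambda^2\mathbf{56}$ at order $t^4$. On elements of order $1,2,3$, their traces are $133,25,52$ and $7371,351,1053$. Averaging over $S_3$ gives
$$\mathrm{HS}_{E_7/S_3}(t)=1+52t^2+1755t^4+O(t^6).$$

The subgroup $\mathbb Z_2\times\mathbb Z_2\subset SO(3)$ has the same fixed algebra. Its preimage in $SU(2)$ is the quaternion group, so $\omega_H\ne0$, and it has a mixed anomaly with $SU(2)_R$.

## 4 Higher Rank $E_n$ SCFTs

Let $H\subset F$ be anomaly-free at rank $N\ge2$. It commutes with $SU(2)_L$, and the currents of the gauged theory are the $H$-invariant currents of $E_n^{(N)}$. Therefore
$$\mathfrak f\big(E_n^{(N)}/H\big)=\mathfrak e_n^H\oplus\mathfrak{su}(2)_L .\tag{4.1}$$
The Higgs branch Hilbert series follows to all orders from the refined series of the parent theory:
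$$\mathrm{HS}_{E_n^{(N)}/H}(t,y)=\frac1{|H|}\sum_{h\in H}\mathrm{HS}_{E_n^{(N)}}(t,\mathbf x_h,y),\tag{4.2}$$
where $\mathbf x_h$ is an element of the maximal torus conjugate to $h$, and $y$ is the $SU(2)_L$ fugacity.

The ten groups in the middle column of Table 2 are anomaly-free at every rank, so (4.1) proves the conjecture of [1, §4] for them. This includes $E_6^{(N)}/\mathbb Z_3$, which cannot be tested by wreathing the overextended quiver. By Result 1, the conjecture fails for the other fifteen groups at every rank. The rank-two check in [1] concerns one of these, $E_6/\mathbb Z_2$. It compares two descriptions of a quotient variety and does not test whether the involution acts on the SCFT. This completes Result 4. $\square$

At higher rank, groups with $\omega_H\ne0$ can become anomaly-free. For $n=7$, both $\omega$ and $\mathcal A$ have order two. If $4\nmid N$, then $d_N$ is odd and $H$ is anomaly-free exactly when $\omega_H=0$. If $4\mid N$, then (1.1) holds for every finite subgroup of $E_7/\mathbb Z_2$.

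## 5 Discussion

The discrete flavor gaugings of the $E_n$ theories are controlled by the Coulomb branch. The cubic Chern–Simons level excludes outer automorphisms, and the full set of levels determines the anomaly. We close with three directions.

**Reflections.** Reversing one spacetime direction together with $C_3\to-C_3$ is a symmetry of M-theory. It negates every charge in (2.5) and preserves the Chern–Simons action, so it realizes the outer automorphism as an orientation-reversing symmetry. After reduction on the reflected direction it becomes internal. This fits with four dimensions, where the gauging of the $E_6$ theory with flavor algebra $\mathfrak f_4$ does exist and acts on the Coulomb branch by $u\to-u$ [24]. The anomaly on non-orientable manifolds remains to be computed.

**Other Symmetries.** We have not classified non-invertible symmetries, finite groups that act on $\mathfrak{su}(2)_L$, or symmetries that act trivially on the flavor algebra. At rank one the last of these act trivially on the Higgs branch, so they do not affect (3.1).

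**Other 5d SCFTs.** Section 2.2 uses only the Chern–Simons form and the charge lattice. The same data give a necessary condition for any magnetic quiver automorphism of a 5d SCFT to extend to an internal symmetry.

## A Lifting up to Bordism

**Lemma.** Let $Y=BF\times BSU(2)^2$ and $\hat Y=B\hat F\times BSU(2)^2$. The map $\Omega_6^{\rm Spin}(\hat Y)\to\Omega_6^{\rm Spin}(Y)$ is onto.

*Proof.* The central extension $U(1)\to\hat F\to F$ gives a fibration $\hat Y\to Y\to X$ with $X=K(\mathbb Z,3)$. Its spectral sequence is
$$E^2_{p,q}=H_p\big(X;\Omega_q^{\rm Spin}(\hat Y)\big)\ \Rightarrow\ \Omega^{\rm Spin}_{p+q}(Y).$$
The image of $\Omega_6^{\rm Spin}(\hat Y)$ is $E^\infty_{0,6}$, so we must show that $E^\infty_{p,6-p}=0$ for $p>0$.

For $p=0,\dots,6$, the integral homology of $X$ is
$$\mathbb Z,\ 0,\ 0,\ \mathbb Z,\ 0,\ \mathbb Z_2,\ 0 .$$
Only $E^2_{3,3}$ and $E^2_{5,1}$ can therefore be nonzero.

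The map $\hat Y\to\mathbb{CP}^\infty$ that classifies $c$ has the $3$-connected fiber $BG\times BSU(2)^2$. Hence $\Omega_q^{\rm Spin}(\hat Y)=\Omega_q^{\rm Spin}(\mathbb{CP}^\infty)$ for $q\le3$. This group is $\mathbb Z_2$ for $q=1$ and zero for $q=3$. Thus $E^2_{3,3}=0$ and $E^2_{5,1}=H_5(X;\mathbb Z_2)=\mathbb Z_2$.

Map the fibration to $\mathrm{pt}\to X\to X$. This induces a map to the Atiyah–Hirzebruch spectral sequence of $X$, which is an isomorphism on $E^2_{5,1}$. In that sequence, $d_2:E^2_{5,1}\to E^2_{3,2}$ is dual to $Sq^2:H^3(X;\mathbb Z_2)\to H^5(X;\mathbb Z_2)$ [25], which is an isomorphism. By naturality, $d_2$ is injective on $E^2_{5,1}$ in our sequence as well. Hence $E^\infty_{5,1}=0$. $\square$
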